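\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\KK}{\mathbb K}
\newcommand{\kk}{\mathbf k}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\link}{link}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Span}{span}

\title{Stable Intersections by Conservation of Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Osserman--Payne and Jensen--Yu that rescaling one of two ideals generically, adding them, and tropicalizing produces the stable intersection of their tropical varieties, with multiplicities. We show that the initial ideal of such a sum is the sum of the initial ideals. The displacement rule then follows from a count of zeros. The dimension formula and the independence of the displacement vector are obtained along the way.
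\end{abstract}

\maketitle

\section{Introduction}

We study the intersection of two subschemes of an algebraic torus after one of them has been moved by a generic element of the torus. Its tropical variety is given by a polyhedral operation called \emph{stable intersection}, which goes back to the fan displacement rule of Fulton and Sturmfels~\cite{FS} and entered tropical geometry through~\cite{RGST, Mik}. In terms of Laurent polynomial ideals $I$ and $J$ and indeterminates $c_1,\dots,c_n$, the statement is that
\[
\cT(I)\cdot\cT(J)=\cT\big(\langle I(x_1,\dots,x_n),\,J(c_1x_1,\dots,c_nx_n)\rangle\big)
\]
as weighted fans. This is the main theorem of Jensen and Yu on tropical varieties of ideals \cite[Theorem~3.5]{JY}, and it is Theorem~\ref{thm:main} below.

We know of two earlier proofs. Osserman and Payne \cite[Proposition~2.7.8]{OP} compactify the torus and apply intersection theory on toric varieties. Jensen and Yu first treat a coordinate hyperplane, using the fundamental theorem of tropical geometry and the Sturmfels--Tevelev formula~\cite{ST}. They then cut a product down to the diagonal one hyperplane at a time. For this they must prove that stable intersections are balanced, of the expected dimension, and associative, which is the longest part of the argument. A textbook account along the same lines is \cite[Section~3.6]{MS}.

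Our proof uses none of these tools. Its only tropical input is the description of initial ideals along a fan that is needed to define the multiplicities. It has three steps:
\begin{itemize}
\item After a generic rescaling, the initial ideal of a sum is the sum of the initial ideals (Lemma~\ref{lem:sum}).
\item The colength of an ideal over a field of series in $t$ is the sum of the colengths of its initial ideals (Lemma~\ref{lem:count}).
\item If $c$ is generic then so is $t^{-v}c$, for every real vector $v$. Passing from one to the other keeps the colength and displaces one fan by $v$ (Proposition~\ref{prop:move}).
\end{itemize}
For generic $v$, the sum in the second step is then the displacement rule, term by term. The argument works in every characteristic, and the ideals need not be radical or Cohen--Macaulay.

Several ingredients come from earlier work. Lemma~\ref{lem:sum} extends \cite[Lemma~3.1]{JY}, which treats a coordinate hyperplane. Its proof views a generic intersection as the generic fiber of a product, an idea of Kleiman~\cite{Kleiman} that is used homologically in~\cite{MillerSpeyer}. It views initial ideals as special fibers of flat models, as in \cite[Sections~4--5]{Gubler}. Lemma~\ref{lem:count} is well known for zero-dimensional ideals \cite[Section~3.4]{MS}, and we include a proof. Translating a variety so that the tropical intersection becomes transverse is also a familiar device; see \cite{Katz, Rabinoff, HR}. What we add is the observation that Lemma~\ref{lem:sum} holds for any two ideals and any two weight vectors, so that it settles both the support and the multiplicities.

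Section~\ref{sec:basics} collects the definitions. The three steps are carried out in Section~\ref{sec:initial}, and the theorem is deduced in Section~\ref{sec:stable}.

\medskip
\noindent
{\bf Notations and conventions.} Initial forms consist of the terms of \emph{largest} weight. We write $M=\ZZ^n$ for the lattice of exponents, $N$ for its dual, and $N_\RR=N\otimes\RR$. For a field $E$, the \emph{colength} of an ideal $Q$ in the Laurent polynomial ring $E[M]$ is
\[
\ell(Q)=\dim_E E[M]/Q\ \in\ \NN\cup\{\infty\}.
\]
Thus $\ell(Q)>0$ exactly when $Q$ is proper. For $p\in (E^*)^n$ we write $f(px)=f(p_1x_1,\dots,p_nx_n)$ and $Q(px)=\{f(px):f\in Q\}$. An ideal of ordinary polynomials is replaced by the Laurent ideal it generates.

\section{Definitions and Standard Facts}
\label{sec:basics}

For a rational cone $\sigma\subseteq N_\RR$, put $N_\sigma=N\cap\Span(\sigma)$ and $M_\sigma=M\cap\sigma^\perp$. The \emph{link} $\link_\omega X$ of a fan $X$ at a point $\omega$ consists of the cones $\RR_{\geq0}(\sigma-\omega)$ with $\omega\in\sigma\in X$. Such a cone has the same span as $\sigma$ and inherits its multiplicity. We use the same symbol for a fan and its support. Two weighted fans are equal if they have the same support and their multiplicities agree on a dense open subset of it.

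Let $\kk$ be an algebraically closed field. The \emph{tropical variety} of an ideal $I\subseteq\kk[M]$ is
\[
\cT(I)=\{\omega\in N_\RR:\init_\omega(I)\neq\kk[M]\}.
\]
It carries the structure of a finite rational fan $X$ with the following properties; see \cite[Sections~2.5--2.6 and~3.2--3.4]{MS}.
\begin{enumerate}
\item[(G1)] For every $\sigma\in X$ there is a proper ideal $I_\sigma\subseteq\kk[M_\sigma]$ that generates $\init_\omega(I)$ for all $\omega$ in the relative interior of $\sigma$. Necessarily $I_\sigma=\init_\omega(I)\cap\kk[M_\sigma]$.
\item[(G2)] The colength of $I_\sigma$ in $\kk[M_\sigma]$ is finite if and only if $\sigma$ is a facet, that is, a maximal cone. In that case $\mult_X(\sigma):=\ell(I_\sigma)$.
\item[(G3)] For $\omega,a\in N_\RR$ and small $\varepsilon>0$ we have $\init_a(\init_\omega(I))=\init_{\omega+\varepsilon a}(I)$. Hence $\cT(\init_\omega(I))=\link_\omega X$, with the same ideals $I_\sigma$.
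\end{enumerate}
We also need an elementary remark.
\begin{enumerate}
\item[(G4)] Taking initial ideals commutes with rescaling the variables, extending the coefficient field, and adjoining new variables. The first two operations preserve colengths, and hence weighted tropical varieties.
\end{enumerate}
For the two kinds of extension, expand an element of the extended ideal in a basis of the larger field, or in the monomials of the new variables. Initial forms belonging to different basis elements cannot cancel.

As in~\cite{JY}, the fans to be intersected are taken to be pure dimensional. The following is \cite[Definition~2.4]{JY}, with the multiplicity written out.

\begin{definition}
\label{def:stable}
Let $X$ and $Y$ be tropical varieties in $N_\RR$. Call $v\in N_\RR$ \emph{generic} if it lies in no proper subspace of the form $\Span(\sigma)+\Span(\tau)$ with $\sigma\in X$ and $\tau\in Y$. The \emph{stable intersection} $X\cdot Y$ has support
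\[
\{\omega\in N_\RR:\link_\omega X-\link_\omega Y=N_\RR\},
\]
where the minus sign denotes the set of all differences. Its multiplicity at a general point $\omega$ of the support is
\begin{equation}
\label{eqn:displace}
\sum_{\sigma,\tau}\mult_X(\sigma)\mult_Y(\tau)\,[N:N_\sigma+N_\tau],
\end{equation}
where $v$ is a fixed generic vector and the sum is over the facets $\sigma\in\link_\omega X$ and $\tau\in\link_\omega Y$ with $v\in\sigma-\tau$.
\end{definition}

We do not assume that (\ref{eqn:displace}) is independent of $v$, or that $X\cdot Y$ has the expected dimension. The proof will show both.

\medskip

For an algebraically closed field $E$, let $E((t^\RR))$ be the field of Hahn series $\sum_{s\in\RR}\lambda_st^s$, where $\lambda_s\in E$ and the exponents that occur contain no strictly increasing infinite sequence. This field is algebraically closed~\cite{MacLane}. The \emph{degree} of a nonzero series is its largest exponent. The series of degree at most $0$ form a valuation ring $O$, and taking the coefficient of $t^0$ gives the \emph{reduction} map $O\to E$.

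A nonzero Laurent polynomial $f$ over $E((t^\RR))$ is a series in $t$ with coefficients in $E[M]$. Let $\lc(f)\in E[M]$ be its leading coefficient, and let $\lc(0)=0$. Then $\lc(fg)=\lc(f)\lc(g)$. For an ideal $Q$, the set $\lc(Q)$ is the reduction of $Q\cap O[M]$, so it is an ideal. With $t^\omega=(t^{\omega_1},\dots,t^{\omega_n})$, we define
\[
\init_\omega(Q)=\lc\big(Q(t^\omega x)\big)\subseteq E[M].
\]
If $Q$ is generated by an ideal $I\subseteq E[M]$, this is the usual $\init_\omega(I)$. Indeed, a nonzero $f\in Q$ has the form $\sum_st^sf_s$ with $f_s\in I$. The leading coefficient of $f(t^\omega x)$ is the sum of those $\init_\omega(f_s)$ for which $s+\deg_\omega f_s$ is largest, since these have distinct $\omega$-degrees and cannot cancel.

Finally, we recall that over a valuation ring
\begin{enumerate}
\item[(V)] a finitely generated torsion-free module is free, and an arbitrary module is flat if and only if it is torsion-free.
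\end{enumerate}
In a nontrivial relation among a minimal set of generators, one coefficient would divide all the others, and canceling it would make a generator redundant. This gives the first claim. The second follows because a torsion-free module is then a directed union of free modules, while a flat module over a domain is always torsion-free.

\section{Initial ideals after a generic rescaling}
\label{sec:initial}

Let $\KK\supseteq\kk$ be any algebraically closed field containing elements $c_1,\dots,c_n$ that are algebraically independent over $\kk$. For ideals $I,J\subseteq\kk[M]$ we write
\[
I*J=\langle I(x),\,J(cx)\rangle\subseteq\KK[M].
\]
Let $F_0=\kk((t^\RR))$ and $F=\KK((t^\RR))$, with valuation rings $O_0\subseteq O$.

\begin{lemma}
\label{lem:sum}
Let $a,b\in N_\RR$, and let $Q=\langle I(t^ax),\,J(t^bcx)\rangle\subseteq F[M]$. Then
\[
\lc(Q)=\init_a(I)*\init_b(J).
\]
In particular, $\init_\omega(I*J)=\init_\omega(I)*\init_\omega(J)$ for every $\omega\in N_\RR$.
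\end{lemma}

\begin{proof}
Let $P_1$ and $P_2$ be the intersections with $O_0[M]$ of the ideals generated by $I(t^ax)$ and $J(t^bx)$ in $F_0[M]$. Their reductions are $\init_a(I)$ and $\init_b(J)$. The ideal
\[
P=\langle P_1(x),\,P_2(cx)\rangle\subseteq O[M]
\]
therefore reduces to $\init_a(I)*\init_b(J)$, and it generates $Q$ in $F[M]$. It suffices to show that $P=Q\cap O[M]$, or equivalently that $O[M]/P$ is torsion-free over $O$.

The $O_0$-modules $O_0[M]/P_1$ and $O_0[M]/P_2$ are torsion-free by construction. By (V) they are flat, and hence so is their tensor product
\[
A=O_0[x^{\pm1},y^{\pm1}]/\langle P_1(x),P_2(y)\rangle
 =O_0[z^{\pm1}][x^{\pm1}]/\langle P_1(x),P_2(zx)\rangle,
\]
where $z_i=y_i/x_i$.

Let $S\subseteq O_0[z^{\pm1}]$ be the multiplicative set of elements with nonzero reduction in $\kk[z^{\pm1}]$, and let $O_1=S^{-1}O_0[z^{\pm1}]$. Every nonzero element of $O_1$ is a unit times $t^{-s}$ for some $s\geq0$, so $O_1$ is a valuation ring. Multiplication by $t^{-s}$ is injective on $A$, and stays injective on the localization $S^{-1}A$. By (V), $S^{-1}A$ is flat over $O_1$.

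Since the $c_i$ are algebraically independent over $\kk$, the substitution $z\mapsto c$ sends every element of $S$ to an element of $O$ with nonzero reduction, that is, to a unit. It thus defines a homomorphism $O_1\to O$. The base change $S^{-1}A\otimes_{O_1}O=O[M]/P$ is flat over $O$, hence torsion-free.

The last assertion is the case $a=b=\omega$.
\end{proof}

\begin{example}
The rescaling cannot be omitted. For $I=\langle x_1+x_2+1\rangle$, $J=\langle x_1+x_2+2\rangle$ and $\omega=(1,1)$, the sum $I+J$ is the unit ideal, whereas $\init_\omega(I)+\init_\omega(J)=\langle x_1+x_2\rangle$ is proper. \qed
\end{example}

\begin{lemma}
\label{lem:count}
Every ideal $Q\subseteq F[M]$ satisfies
\[
\ell(Q)=\sum_{\omega\in N_\RR}\ell(\init_\omega(Q))\quad\text{in }\NN\cup\{\infty\}.
\]
\end{lemma}

\begin{proof}
Suppose first that $\ell(Q)$ is finite. Group the primary components of $Q$ according to the vector $\deg p=(\deg p_1,\dots,\deg p_n)$ of their zero $p\in(F^*)^n$. This writes $Q$ as a product of pairwise comaximal ideals $Q_\omega$, almost all equal to $F[M]$, where the zeros of $Q_\omega$ have degree $\omega$. As $\ell(Q)=\sum_\omega\ell(Q_\omega)$, it is enough to show $\ell(\init_\omega(Q))=\ell(Q_\omega)$. After substituting $t^\omega x$ for $x$ we may assume $\omega=0$.

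For each zero $p$ of $Q$ with $\deg p\neq0$, choose $u\in M$ with $\deg p^u>0$. Then $1-p^{-u}x^u$ vanishes at $p$ and has leading coefficient $1$. By the Nullstellensatz, a power $g$ of the product of these binomials satisfies $gQ_0\subseteq Q\subseteq Q_0$. Since $\lc(g)=1$, we get $\lc(Q)=\lc(Q_0)$.

For each $u\in M$, a power of $\prod_p(x^u-p^u)$ lies in $Q_0$, where $p$ now runs over the zeros of $Q_0$. These $p^u$ belong to $O$, so the variables and their inverses are integral over $O$ in
\[
\Lambda=O[M]/(Q_0\cap O[M]).
\]
Thus $\Lambda$ is a finitely generated torsion-free $O$-module, and it is free by (V). Tensoring with $F$ shows that its rank is $\ell(Q_0)$, and tensoring with $\KK$ shows that its rank is $\ell(\lc(Q_0))$. This proves the finite case.

If $\ell(Q)=\infty$, then $Q$ has infinitely many zeros. The ideal of any $m$ of them contains $Q$ and has colength $m$. Applying the finite case to that ideal shows that the sum is at least $m$, for every $m$.
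\end{proof}

\begin{proposition}
\label{prop:move}
For all ideals $I,J\subseteq\kk[M]$ and every $v\in N_\RR$,
\[
\ell(I*J)=\sum_{\substack{a\in\cT(I),\ b\in\cT(J)\\ a-b=v}}\ell\big(\init_a(I)*\init_b(J)\big).
\]
\end{proposition}

\begin{proof}
Let $Q=\langle I(x),\,J(t^{-v}cx)\rangle\subseteq F[M]$. The elements $t^{-v_i}c_i$ are algebraically independent over $\kk$, as one sees by sorting a relation by powers of $t$. So $Q$ and $I*J$ arise from one ideal of $\kk(c)[M]$ by two extensions of the coefficient field, and $\ell(Q)=\ell(I*J)$.

We have $Q(t^ax)=\langle I(t^ax),\,J(t^{a-v}cx)\rangle$, so Lemma~\ref{lem:sum} gives
\[
\init_a(Q)=\init_a(I)*\init_{a-v}(J).
\]
This is the unit ideal unless $a\in\cT(I)$ and $a-v\in\cT(J)$. Now apply Lemma~\ref{lem:count}.
\end{proof}

\begin{example}
Let $I=\langle x_1+x_2+1\rangle$ and $J=\langle x_1x_2^2-1\rangle$, so that $\ell(I*J)=3$. The fan $\cT(J)$ is the line $b_1+2b_2=0$. If $v_1+2v_2>0$, the sum has one term, in which $\init_a(I)=\langle x_1+x_2\rangle$, and this term is $3$. If $v_1+2v_2<0$, there are two terms, in which $\init_a(I)$ is $\langle x_2+1\rangle$ and $\langle x_1+1\rangle$. They equal $1$ and $2$. \qed
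\end{example}

\section{From colengths to stable intersections}
\label{sec:stable}

In this section $X=\cT(I)$ and $Y=\cT(J)$, with fan structures as in (G1). We first evaluate the sum in Proposition~\ref{prop:move} for generic $v$. The second part of the result is an instance of the Sturmfels--Tevelev formula~\cite{ST}, here obtained directly.

\begin{proposition}
\label{prop:origin}
Let $v\in N_\RR$ be generic.
\begin{enumerate}
\item The ideal $I*J$ is proper if and only if $X-Y=N_\RR$.
\item If $\ell(I*J)$ is finite, then
\[
\ell(I*J)=\sum_{\sigma,\tau}\mult_X(\sigma)\mult_Y(\tau)\,[N:N_\sigma+N_\tau],
\]
summed over the facets $\sigma\in X$ and $\tau\in Y$ with $v\in\sigma-\tau$. Every such pair satisfies $\dim\sigma+\dim\tau=n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose $v=a-b$, where $a$ and $b$ lie in the relative interiors of cones $\sigma\in X$ and $\tau\in Y$. Since $v$ is generic, $\sigma$ and $\tau$ together span $N_\RR$. Hence $M_\sigma\cap M_\tau=0$, and
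\[
\KK[M_\sigma+M_\tau]=\KK[M_\sigma]\otimes_\KK\KK[M_\tau].
\]
In this ring $I_\sigma(x)$ and $J_\tau(cx)$ generate an ideal of colength $\ell(I_\sigma)\ell(J_\tau)$. The ring $\KK[M]$ is a free module over it, with a basis indexed by the cosets of $M_\sigma+M_\tau$. By (G1),
\begin{equation}
\label{eqn:term}
\ell\big(\init_a(I)*\init_b(J)\big)=\ell(I_\sigma)\,\ell(J_\tau)\,[M:M_\sigma+M_\tau],
\end{equation}
where each factor is positive and possibly infinite.

(1) If $I*J$ is proper, then the sum in Proposition~\ref{prop:move} is nonempty for every displacement vector, so $X-Y=N_\RR$. Conversely, if $X-Y=N_\RR$, then the sum for $v$ has a term, and this term is positive by~(\ref{eqn:term}).

(2) Now every term~(\ref{eqn:term}) is finite. So $\sigma$ and $\tau$ are facets by (G2), and their spans are complementary because the index is finite. In particular $(\sigma,\tau)$ and $v$ determine $(a,b)$. Conversely, let $\sigma$ and $\tau$ be facets with $v=a-b$ for some $a\in\sigma$ and $b\in\tau$. We have just seen that the smallest cones containing $a$ and $b$ are facets, so they are $\sigma$ and $\tau$. The terms of Proposition~\ref{prop:move} thus correspond bijectively to the pairs in the statement.

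It remains to compare indices. The maps $N_\sigma\to N/N_\tau$ and $M_\tau\to M/M_\sigma$ are transposes of each other, between lattices of equal rank. Their cokernels have the same order, that is, $[N:N_\sigma+N_\tau]=[M:M_\sigma+M_\tau]$.
\end{proof}

The theorem follows by applying this to initial ideals.

\begin{theorem}
\label{thm:main}
Let $I,J\subseteq\kk[M]$ be ideals and $c_1,\dots,c_n$ indeterminates. Let $I'$ and $J'$ be the ideals generated by $I(x)$ and $J(cx)$ in $\kk(c_1,\dots,c_n)[M]$. Then
\[
\cT(I')\cdot\cT(J')=\cT(I'+J')
\]
as weighted fans, for any generic $v$ in Definition~\ref{def:stable}. Every facet of this fan has codimension $\codim\cT(I)+\codim\cT(J)$.
\end{theorem}

\begin{proof}
By (G4) we have $\cT(I')=X$, $\cT(J')=Y$ and $\cT(I'+J')=\cT(I*J)$, with multiplicities. By Lemma~\ref{lem:sum}, Proposition~\ref{prop:origin}(1) and (G3),
\begin{align*}
\omega\in\cT(I*J)&\iff\init_\omega(I)*\init_\omega(J)\text{ is proper}\\
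&\iff\link_\omega X-\link_\omega Y=N_\RR.
\end{align*}
So the supports agree.

Let $\gamma$ be a facet of $\cT(I*J)$ and $L=\Span(\gamma)$. Choose $\omega$ in the relative interior of $\gamma$, outside the span of every cone of $X$ or $Y$ whose span does not contain $L$. Such points form a dense open subset of $\gamma$. The cones of $X$ and $Y$ having $\omega$ in their relative interiors then have spans containing $L$. Hence all cones of $\link_\omega X$ and $\link_\omega Y$ contain $L$, and by (G1) the ideals $\init_\omega(I)$ and $\init_\omega(J)$ are generated by ideals $\bar I,\bar J\subseteq\kk[M_\gamma]$.

We now work with the lattice $M_\gamma$ and its dual $N/N_\gamma$. The results above apply, because the elements $c^u$, for $u$ in a basis of $M_\gamma$, are algebraically independent over $\kk$. By (G3) and (G4),
\[
\cT(\bar I)=(\link_\omega X)/L\quad\text{and}\quad\cT(\bar J)=(\link_\omega Y)/L
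\]
with multiplicities, and the image of $v$ is generic for these fans. By Lemma~\ref{lem:sum}, the ideal $\bar I*\bar J\subseteq\KK[M_\gamma]$ generates $\init_\omega(I*J)$. So (G2) gives
\[
\mult_{\cT(I*J)}(\gamma)=\ell(\bar I*\bar J)<\infty.
\]
Proposition~\ref{prop:origin}(2) evaluates this colength. The result is the sum~(\ref{eqn:displace}), because dividing by $L$ changes neither the condition $v\in\sigma-\tau$ nor the index $[N:N_\sigma+N_\tau]$. The multiplicities therefore agree.

The sum is positive, so it has at least one term. For that term the cones $\sigma/L$ and $\tau/L$ have complementary dimensions in $N_\RR/L$, which says that $\codim\gamma=\codim X+\codim Y$.
\end{proof}

\end{document}
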